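\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}

\title{Transcendental spectral radius by erasing a word}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bodart and Osin proved that some finitely presented group has transcendental spectral radius for every finite symmetric generating set. We give a short proof whose only non-elementary input is the Novikov--Boone theorem. It uses no quotient groups and no results on amenability. To test whether a word of length $k$ is trivial, we replace it and its inverse by the empty word among the steps of the $k$-step random walk.
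\end{abstract}

\maketitle

Let $G$ be a group and $T$ a finite multiset in $G$ which is \emph{symmetric}, meaning that $g$ and $g^{-1}$ always have the same multiplicity. We write $c_T(n)$ for the number of tuples in $T^n$ whose product is the identity $e$. If $S$ is such a multiset and generates $G$, the \emph{spectral radius} of the simple random walk on $(G,S)$ is
\[ \rho(G,S)=\frac1{\abs S}\,\limsup_{n\to\infty}\sqrt[n]{c_S(n)}. \]
We also view $S$ as an alphabet, and $\bar w\in G$ is the element represented by a word $w\in S^*$.

Kassabov and Pak \cite{KP} showed that $\rho(G,S)$ takes continuum many values, so that it is transcendental for some finitely generated groups. They asked for a finitely presented example. Bodart and Osin gave the following answer.

\begin{mainthm}[{\cite[Theorem A]{BO}}]\label{thm:main}
Some finitely presented group $G$ has the property that $\rho(G,S)$ is transcendental for every finite symmetric generating multiset $S$.
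\end{mainthm}

Their proof shows that an algebraic spectral radius would solve an undecidable Word Problem. To certify that $\bar w\ne e$, they pass to the quotient of $G$ by the normal closure $N$ of $\bar w$. They find a non-abelian free subgroup in $N$, deduce that $N$ is non-amenable, and apply Kesten's theorem \cite{Kes} that $\rho(G/N,S)>\rho(G,S)$ for every non-amenable normal subgroup $N$. This is the simplest earlier proof we know of.

We keep their reduction to the Word Problem, but replace this whole chain by a pigeonhole argument and the triangle inequality in $\ell^2(G)$. The group stays fixed, and only two steps of the walk are modified. Our example is
\[ G=H*H*H, \]
where $H$ is any finitely presented group with undecidable Word Problem. Such groups exist by the Novikov--Boone theorem \cite{Nov,Boo}, which is also the starting point of the shorter construction in \cite{BO}. Apart from this theorem, we use only the normal form in free products and basic Hilbert space facts.

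Two other ideas are borrowed. Moving mass to the identity in a power of the walk goes back, as far as we know, to Kesten's proof of his theorem, where the mass is taken from a non-amenable subgroup. Estimating $\ell^2$-norms on ping-pong sets is the method of Powers \cite{Pow}. The new point is to let the almost eigenvectors of the walk select a free factor, after which the single pair $w^{\pm1}$ suffices.

\section{Operator norms}

The group $G$ acts on the real Hilbert space $\ell^2(G)$ by $(gf)(x)=f(g^{-1}x)$, and we identify each $g$ with the corresponding isometry. A finite symmetric multiset $T$, generating or not, defines a self-adjoint operator
\[ A_T=\sum_{g\in T}g. \]
We need two standard facts about it, and include their proofs. The first is the classical formula for the norm \cite{Kes}.

\begin{lemma}\label{lem:norm}
We have $\norm{A_T}=\sup_{n\ge1}\sqrt[n]{c_T(n)}=\limsup_{n\to\infty}\sqrt[n]{c_T(n)}$.
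\end{lemma}

\begin{proof}
Write $A=A_T$. On the one hand, $c_T(n)=\la A^n\delta_e,\delta_e\ra\le\norm A^n$. On the other hand, let $f$ be a finitely supported unit vector. Since $\norm{A^nf}^2=\la A^{2n}f,f\ra\le\norm{A^{2n}f}$, induction gives $\norm{Af}^n\le\norm{A^nf}$ whenever $n$ is a power of $2$. Each $A^n\delta_x$ is a right translate of $A^n\delta_e$, so it has norm $\sqrt{c_T(2n)}$. For these $n$ we get
\[ \norm{Af}^n\le\norm{A^nf}\le\norm f_1\sqrt{c_T(2n)}. \]
Taking $n$-th roots yields $\norm{Af}\le\limsup_n\sqrt[n]{c_T(n)}$, and such vectors $f$ are dense in the unit sphere.
\end{proof}

\begin{lemma}\label{lem:eigen}
Let $A=A_T$ and $\alpha=\norm A$. There are unit vectors $f_1,f_2,\ldots$ such that, for every $k\ge0$, we have $\la A^kf_j,f_j\ra\to\alpha^k$ as $j\to\infty$.
\end{lemma}

\begin{proof}
As $A$ is self-adjoint, $\alpha$ is the supremum of $\abs{\la Af,f\ra}$ over unit vectors. As $A$ has non-negative entries, $\abs{\la Af,f\ra}\le\la A\abs f,\abs f\ra$. So there are unit vectors with $\la Af_j,f_j\ra\to\alpha$, and then
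\[ \norm{(A-\alpha)f_j}^2\le2\alpha^2-2\alpha\la Af_j,f_j\ra\longrightarrow0. \]
The polynomial $X-\alpha$ divides $X^k-\alpha^k$, hence $(A^k-\alpha^k)f_j\to0$ as well.
\end{proof}

\section{Proof of Theorem \ref*{thm:main}}\label{sec:main}

Let $G=H_1*H_2*H_3$, where each $H_i$ is a copy of a finitely presented group $H$ with undecidable Word Problem. Then $G$ is finitely presented. Fix any finite symmetric generating multiset $S$ of $G$, and set
\[ A=A_S,\qquad \alpha=\norm A. \]
By Lemma \ref{lem:norm} we have $\alpha=\abs S\,\rho(G,S)$, so we must show that $\alpha$ is transcendental.

\subsection{Choosing a free factor}
All non-trivial elements of a suitable factor are detected by a jump in norm.

\begin{prop}\label{prop:gap}
There is $i\in\{1,2,3\}$ such that, for all $h\in H_i\setminus\{e\}$ and $k\ge0$,
\[ \norm{2A^k+2-h-h^{-1}}\ge2\alpha^k+\tfrac1{25}. \]
\end{prop}

\begin{proof}
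Let $E_i\subset G$ consist of the elements whose normal form begins with a letter of $H_i\setminus\{e\}$, and let $(f_j)$ be given by Lemma \ref{lem:eigen}. The sets $E_1,E_2,E_3$ are disjoint. After passing to a subsequence, there is therefore one index $i$ such that
\[ \sum_{x\in E_i}f_j(x)^2\le\tfrac13\qquad\text{for all }j. \]
Let $h\in H_i\setminus\{e\}$. If $x\notin E_i$, then $hx\in E_i$, so
\[ \sum_{x\in E_i}(hf_j)(x)^2\ge\sum_{x\notin E_i}f_j(x)^2\ge\tfrac23. \]
The triangle inequality in $\ell^2(E_i)$ gives $\norm{hf_j-f_j}\ge\sqrt{2/3}-\sqrt{1/3}>\frac15$. Hence
\[ \big\la(2A^k+2-h-h^{-1})f_j,f_j\big\ra=2\la A^kf_j,f_j\ra+\norm{hf_j-f_j}^2\ge2\la A^kf_j,f_j\ra+\tfrac1{25}, \]
and it remains to let $j\to\infty$.
\end{proof}

\subsection{From the spectral radius to the Word Problem}\label{ssec:algo}
Suppose that $\alpha$ is algebraic. We solve the Word Problem in the factor $H_i$ given by Proposition \ref{prop:gap}, which is a contradiction. The generators of $H_i$ can be written once and for all as words over $S$. So we may assume that the input is a word $w\in S^*$ with $\bar w\in H_i$. Let $k$ be its length and $w^{-1}\in S^k$ its formal inverse.

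Write down two copies of the list $S^k$ of all words of length $k$. Replace $w$ in the first copy, and $w^{-1}$ in the second, by the empty word. The resulting list $T$ of $2\abs S^k$ words represents a symmetric multiset in $G$, with
\[ A_T=2A^k+2-\bar w-\bar w^{-1}. \]
If $\bar w=e$, then $\norm{A_T}=\norm{2A^k}\le2\alpha^k$. If $\bar w\ne e$, then $\norm{A_T}>2\alpha^k$ by Proposition \ref{prop:gap}. By Lemma \ref{lem:norm}, this means that
\begin{equation}\tag{$*$}\label{eq:test}
\bar w\ne e\quad\Longleftrightarrow\quad c_T(n)>(2\alpha^k)^n\ \text{ for some }n\ge1.
\end{equation}

Since $G$ is finitely presented, the words of $S^*$ representing $e$ can be enumerated by an algorithm, say as $v_1,v_2,\ldots$. For $m=1,2,\ldots$, do the following.
\begin{itemize}
\item If $w=v_m$, stop and answer $\bar w=e$.
\item For each $1\le n\le m$, count the tuples in $T^n$ whose concatenation is one of $v_1,\ldots,v_m$. If some count exceeds $(2\alpha^k)^n$, stop and answer $\bar w\ne e$.
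\end{itemize}
Each step is effective, because integers can be compared exactly with real algebraic numbers. For fixed $n$, the count is at most $c_T(n)$, with equality once $m$ is large. By \eqref{eq:test}, the algorithm always stops, and its answer is correct. This proves Theorem \ref{thm:main}.\qed

\section{Further remarks}

\subsection{Other groups}
The proof applies to every finitely presented group $G$ containing $K=H_1*H_2*H_3$. Choose a set $R$ of representatives of the cosets $Kg$, and replace $E_i$ by $E_iR$. These sets are still disjoint, and each $h\in H_i\setminus\{e\}$ still maps the complement of $E_iR$ into $E_iR$. This recovers the example $H*\la t\ra\cong H*\Z$ of \cite{BO}, which contains $H*tHt^{-1}*t^2Ht^{-2}$.

\subsection{Computability}
At step $m$ of the algorithm, $\alpha$ may be replaced by $q_m$, where $(q_m)$ is any computable sequence of rationals decreasing to $\alpha$. So no such sequence exists, and we also recover the stronger conclusion of \cite{BO} that $\rho(G,S)$ is not upper semi-computable.

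Fritz, Netzer and Thom \cite{FNT} observed that an algorithm computing the norms of \emph{all} elements of the group ring solves the Word Problem; see \cite{Gol} for recent work on such algorithms. In \S\ref{ssec:algo}, the single norm $\norm{A_S}$ is enough. Our argument needs an undecidable Word Problem, so it does not give the finitely generated example with decidable Word Problem of \cite[Theorem B]{BO}.

\begin{thebibliography}{FNT14}

\bibitem[BO24]{BO}
C.~Bodart and D.~Osin, \emph{Finitely presented groups with transcendental spectral radius}, arXiv:2404.17840.

\bibitem[Boo59]{Boo}
W.~W.~Boone, \emph{The word problem}, Ann. of Math. (2) \textbf{70} (1959), 207--265.

\bibitem[FNT14]{FNT}
T.~Fritz, T.~Netzer and A.~Thom, \emph{Can you compute the operator norm?}, Proc. Amer. Math. Soc. \textbf{142} (2014), 4265--4276.

\bibitem[Gol26]{Gol}
I.~Goldbring, \emph{Computable presentations of reduced group $C^*$-algebras of groups with the rapid decay property}, arXiv:2610.05990.

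\bibitem[KP24]{KP}
M.~Kassabov and I.~Pak, \emph{Monotone parameters on Cayley graphs of finitely generated groups}, arXiv:2404.10870.

\bibitem[Kes59]{Kes}
H.~Kesten, \emph{Symmetric random walks on groups}, Trans. Amer. Math. Soc. \textbf{92} (1959), 336--354.

\bibitem[Nov55]{Nov}
P.~S.~Novikov, \emph{On the algorithmic unsolvability of the word problem in group theory}, Trudy Mat. Inst. Steklov. \textbf{44} (1955).

\bibitem[Pow75]{Pow}
R.~T.~Powers, \emph{Simplicity of the $C^*$-algebra associated with the free group on two generators}, Duke Math. J. \textbf{42} (1975), 151--156.

\end{thebibliography}

\end{document}
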